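\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\scalp}[2]{\langle#1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[OU Processes with Measurable Jump Coefficients]{Coupling and the Liouville Theorem for Ornstein-Uhlenbeck Processes with Measurable Jump Coefficients}
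\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider L\'evy-driven Ornstein-Uhlenbeck processes whose jump rates are modified by a symmetric coefficient which is only bounded and measurable. No density, scaling or symmetry of the L\'evy measure is assumed, and the noise may be degenerate. If the drift matrix has imaginary spectrum, a fractional moment and Cram\'er's condition imply the Liouville theorem and a polynomial coupling rate. Without the moment this is false, even when there is no drift. For every drift matrix, Nash's H\"older estimate holds if, and only if, the time-integrated symbol grows at least like a power. For such noise with a fractional moment, the coupling property holds for all coefficients when the spectrum lies on the imaginary axis or in the open left half-plane, and it can fail for every other matrix.
\end{abstract}

\maketitle

\section{Main Results}\label{section1}

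Let $(Z_t)_{t\ge0}$ be a L\'evy process in $\R^n$ with L\'evy measure $\nu$ and symbol $\Phi$, so that $\Ee e^{i\scalp{\xi}{Z_t}}=e^{-t\Phi(\xi)}$. For a real $n\times n$ matrix $A$, let $L$ be the generator of the Ornstein-Uhlenbeck process
\begin{equation}\label{ou}
 dX_t=AX_t\,dt+dZ_t .
\end{equation}
Since $Z$ may live on a subspace, noise of the form $B\,dZ_t$ is included. Put $\bar\nu(C)=\frac12(\nu(C)+\nu(-C))$ and fix $\Lambda>0$. A \emph{coefficient} is a Borel function
$$
 k:[0,\infty)\times\R^n\times\R^n\to[0,\Lambda]\quad\text{with}\quad k(t,x,y)=k(t,y,x).
$$
We study the operators
\begin{equation}\label{op}
 L^k_th(x)=Lh(x)+\mathrm{p.v.}\!\int\big(h(x+z)-h(x)\big)\,k(t,x,x+z)\,\bar\nu(dz).
\end{equation}
After multiplying $\nu$ by a constant, this class contains every operator
$$
 \scalp{Ax}{\nabla h(x)}+\mathrm{p.v.}\!\int\big(h(x+z)-h(x)\big)\,c(t,x,x+z)\,\nu(dz)
$$
with a symmetric L\'evy measure $\nu$ and a symmetric measurable $c$ lying between two positive constants.

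The integral in \eqref{op} is understood through its bilinear form. The forward equation is well posed, see Appendix \ref{app1}: a probability density $f$ at time $s$ evolves into a probability density $fP^k_{s,t}$ at time $t$. By duality, the $P^k_{s,t}$ are Markov operators on $L^\infty(dx)$. A bounded family $(h_s)_{s\ge0}$ in $L^\infty(dx)$ is \emph{space-time harmonic} if $h_s=P^k_{s,t}h_t$ for all $s\le t$. If neither $k$ nor $h$ depends on time, this says that $L^kh=0$ for the weak$^*$ generator, and $h$ is called \emph{harmonic}. When transition probabilities are defined from every starting point, the \emph{coupling property} means that
$$
 \lim_{t\to\infty}\|P^k_{s,t}(x,\cdot)-P^k_{s,t}(y,\cdot)\|_{\var}=0\qquad\text{for all } s\ge0,\ x,y\in\R^n .
$$

Our assumptions involve the moment condition
\begin{equation}\label{mom}
 \int_{|z|>1}|z|^\varepsilon\,\nu(dz)<\infty\quad\text{for some }\varepsilon\in(0,1]
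\end{equation}
and the time-integrated symbol
$$
 \Psi(\xi)=\int_0^1\Re\Phi\big(e^{sA^\top}\xi\big)\,ds .
$$

\begin{theorem}\label{th1}
Let all eigenvalues of $A$ lie on the imaginary axis. Assume \eqref{mom} and Cram\'er's condition
\begin{equation}\label{cramer}
 \liminf_{|\xi|\to\infty}\Psi(\xi)>0 .
\end{equation}
Then there are $\gamma=\gamma(n,\varepsilon,\Lambda)>0$ and $C=C(A,\Phi,\varepsilon,\Lambda)$ such that
\begin{equation}\label{rate}
 \|fP^k_{s,s+t}-gP^k_{s,s+t}\|_{1}\le\frac{Cr}{t^{\gamma}},\qquad s\ge0,\ t>0,
\end{equation}
for every coefficient $k$, every $r\ge1$ and all probability densities $f,g\le r$ which vanish outside a common ball of radius $r$.
\end{theorem}

\begin{corollary}\label{cor}
Let all eigenvalues of $A$ lie on the imaginary axis and assume \eqref{mom}.

\textup{(a)} Under \eqref{cramer}, all bounded space-time harmonic functions of $L^k$ are a.e.\ constant, for every coefficient $k$. In particular, so are all bounded harmonic functions.

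\textup{(b)} If the process \eqref{ou} has the coupling property, then \eqref{cramer} holds. If, moreover, $\nu$ is finite, then $L^k$ has the coupling property for every coefficient $k$.
\end{corollary}

For $A=0$ and $k=0$ the Liouville theorem needs no moments at all; this is the theorem of Choquet and Deny \cite{CD}. With a measurable coefficient the situation changes.

\begin{proposition}\label{heavy}
Let $n=2$ and $A=0$. There are a symmetric compound Poisson process $Z$ with the coupling property and with
$$
 \int_{|z|>1}\exp\big((\log|z|)^\beta\big)\,\nu(dz)<\infty\quad\text{for all }\beta\in(0,1),
$$
and a time-independent coefficient $k\le15$, such that $L^k$ has a bounded harmonic function which is not a.e.\ constant.
\end{proposition}

The proof of Theorem \ref{th1} works for small times as well, and then $A$ is arbitrary.

\begin{theorem}\label{th2}
For every $A$, $Z$ and $\Lambda$ the following are equivalent.

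\textup{(i)} There is $\alpha>0$ such that
\begin{equation}\label{power}
 \liminf_{|\xi|\to\infty}\frac{\Psi(\xi)}{|\xi|^\alpha}>0 .
\end{equation}

\textup{(ii)} There are $C,\gamma>0$ such that, for every coefficient $k$, the operators $P^k_{s,s+t}$ have transition densities which satisfy
\begin{equation}\label{holder}
 \|P^k_{s,s+t}(x,\cdot)-P^k_{s,s+t}(y,\cdot)\|_{\var}\le\frac{C|x-y|^\gamma}{t\wedge1},\qquad s\ge0,\ t>0,\ x,y\in\R^n .
\end{equation}

\textup{(iii)} There are $C,\gamma>0$ such that \eqref{holder} holds for $k=0$.

\noindent In \textup{(ii)} one can take $\gamma=\gamma(n,\alpha,\Lambda)$.
\end{theorem}

We can now determine the drift matrices for which the coupling property survives measurable coefficients.

\begin{theorem}\label{th3}
\textup{(a)} Assume \eqref{mom} and \eqref{power}. There are $C,\gamma>0$ such that for all coefficients $k$, all $x,y\in\R^n$, $s\ge0$ and $t>0$,
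$$
 \frac{\|P^k_{s,s+t}(x,\cdot)-P^k_{s,s+t}(y,\cdot)\|_{\var}}{1+|x-y|}\le
 \begin{cases}
 Ct^{-\gamma},&\text{if }\operatorname{spec}A\subset\{\Re\lambda=0\};\\
 Ce^{-\gamma t},&\text{if }\operatorname{spec}A\subset\{\Re\lambda<0\}.
 \end{cases}
$$

\textup{(b)} For every other matrix $A$ there are a L\'evy process satisfying \eqref{mom} and \eqref{power}, and a coefficient $k\le1$, such that $L^k$ has a non-constant bounded space-time harmonic function. In particular, the coupling property fails.
\end{theorem}

\begin{remark}[Constant vs.\ measurable coefficients]
For $k=0$, Priola and Zabczyk \cite{PZ} showed, under controllability and moment assumptions, that the Liouville theorem holds exactly when $\operatorname{spec}A\subset\{\Re\lambda\le0\}$. They also proposed to treat non-local operators by coupling. For \eqref{ou} this was done by F.-Y.\ Wang \cite{W1} and by Schilling and J.\ Wang \cite{SW}, whose paper is our starting point. It gives the rate $t^{-1/2}$ when $\sup_{t\ge0}\|e^{tA}\|<\infty$, the noise has full rank and $\nu$ overlaps its small translates. See \cite{W2} for exponential rates, and \cite{LW} for couplings of L\'evy-type operators with continuous coefficients. Theorem \ref{th3} shows that the spectral condition is different for measurable coefficients: neutral and stable eigenvalues must not occur together. For $A=\operatorname{diag}(0,-1)$ the counterexample does not depend on time. Our exponent $\gamma$ is small, and we do not recover the value $1/2$ for $k=0$.
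\end{remark}

Theorem \ref{th2} belongs to the non-local De Giorgi-Nash theory. For $A=0$, H\"older estimates are known for stable-like kernels \cite{CK} and for classes of singular jump measures \cite{CKW,DK,Sch}. For the kinetic drift $v\cdot\nabla_x$ they were obtained by Imbert and Silvestre \cite{IS} and Stokols \cite{St}; see also \cite{APP,Lo}. Auscher and Niebel \cite{AN} recently proved sharp upper bounds for the kinetic fundamental solution when the kernel is symmetric and comparable to $|v-v'|^{-d-\alpha}$. These works use upper and lower bounds on the jumps which are matched to a prescribed scaling, and the kinetic ones use a jump density. Most of them treat local solutions, and several allow kernels which are not of the form \eqref{op}, so they are not contained in our results. What is new here is that the only structural assumption is the one-sided bound \eqref{cramer} or \eqref{power}.

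\begin{example}
(1) Let $Z=BZ'$, where the symbol $\Phi'$ of $Z'$ satisfies $\Re\Phi'(\eta)\ge c|\eta|^\alpha$ for large $|\eta|$, and let $\operatorname{Rank}[B,AB,\dots,A^{n-1}B]=n$. Then $\int_0^1|B^\top e^{sA^\top}\xi|^\alpha ds$ is positive on the unit sphere, and \eqref{power} follows. For instance, Theorems \ref{th1}, \ref{th2} and \ref{th3}(a) apply to the kinetic drift $A(x,v)=(v,0)$ on $\R^{2d}$ when the velocity has the L\'evy measure
$$
 \sum_{i=1}^d\sum_{j\ge0}2^{\alpha_ij}\,\delta_{2^{-j}e_i},\qquad \alpha_1,\dots,\alpha_d\in(0,2).
$$
This measure is atomic, one-sided and of a different order in each direction.

(2) Let $A(x,v)=(v,-x)$ on $\R^2$, and let $Z$ be a Poisson process with jumps $(0,1)$. Then $\Psi(\xi)\to1$ as $|\xi|\to\infty$ by van der Corput's lemma. So a single jump vector already gives the Liouville theorem for all coefficients.
\end{example}

The main tool is Lemma \ref{comp}, which compares $L^k$ directly with Ornstein-Uhlenbeck operators and takes the place of Sobolev and Poincar\'e inequalities. It is a non-local relative of the weighted $L^2$ estimates of Aronson \cite{Ar} and Grigor'yan \cite{Gr}, with a small power of a backward solution as the weight. The general scheme (upper bound, moment bound, overlap, iteration) is due to Nash \cite{Na}; see \cite{DN} for his method in the local kinetic case. Section \ref{section2} contains the proofs of the positive results. The construction of $P^k_{s,t}$ and the counterexamples are given in the appendix.

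\section{Proofs of Theorems}\label{section2}

We remove the drift by passing to the coordinates $y=e^{-tA}x$, which does not change total variation distances. For real $t$ and $s<t$ put
$$
 \Phi_t(\xi)=\Phi(e^{-tA^\top}\xi),\qquad\psi_t=\Re\Phi_t,\qquad\Psi_{s,t}=\int_s^t\psi_r\,dr,\qquad\Psi_t=\Psi_{0,t}.
$$
Thus $\Psi=\Psi_{-1,0}$ and $\Psi_1(\xi)=\Psi(e^{-A^\top}\xi)$. Let $\nu_t,\bar\nu_t$ be the images of $\nu,\bar\nu$ under $e^{-tA}$, and let $k_t(y,y')=k(t,e^{tA}y,e^{tA}y')$. We write $e_\xi(y)=e^{i\scalp\xi y}$, $\hat f(\xi)=\int e_\xi f$ and $\nabla_zu(y)=u(y+z)-u(y)$. Let $\cL_t$ be the L\'evy generator with $\cL_te_\xi=-\Phi_t(\xi)e_\xi$, and let
$$
 \cK_t(u,\phi)=\frac12\iint\nabla_zu(y)\,\nabla_z\phi(y)\,k_t(y,y+z)\,\nu_t(dz)\,dy .
$$
By the symmetry of $k$, this form does not change if $\nu_t$ is replaced by $\bar\nu_t$. The forward equation of \eqref{op} becomes
\begin{equation}\label{weak}
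 \scalp{u_t}\phi=\scalp f\phi+\int_s^t\big(\scalp{u_r}{\cL_r\phi}-\cK_r(u_r,\phi)\big)\,dr,\qquad\phi\in H^2(\R^n).
\end{equation}
Its solution is denoted by $u_t=U_{s,t}f$. By Lemma \ref{exist}, the $U_{s,t}$ form an evolution family of positive operators which contract all $L^p$-norms and preserve integrals. The class of coefficients is invariant under shifts of the initial time and under translations of $y$. We use this freely.

Theorems \ref{th1} and \ref{th2} are both consequences of the following estimate. Given a symmetric set $\Omega\subset\R^n$ of frequencies, put
$$
 m_{s,t}=(2\pi)^{-n}\int_\Omega e^{-2\Psi_{s,t}(\xi)}\,d\xi,\qquad m(t)=m_{0,t},\qquad m(0)=(2\pi)^{-n}|\Omega| .
$$

\begin{proposition}\label{key}
Let $N\ge1$, $0<\tau<T$ and $\Theta=T/\tau$, and let $T|\Re\lambda|\le1$ for all eigenvalues $\lambda$ of $A$. Let $\Omega$ be a ball centred at $0$, and let $f,g$ be probability densities. Assume that

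\textup{(a)} $m(0)$, $\|f\|_\infty$ and $\|g\|_\infty$ are at most $\Theta^Nm(T)$;

\textup{(b)} $\Psi_{s,s+\tau}(\xi)\ge\sqrt\Theta$ for $\xi\notin\Omega$ and $0\le s\le T-\tau$;

\textup{(c)} $1-\Re\hat f$ and $1-\Re\hat g$ are at most $\Psi_\tau+1/\Theta$ on $\Omega$.

\noindent Then $\|U_{0,T}(f-g)\|_1\le C\Theta^{-\gamma_0}$, where $C$ and $\gamma_0\in(0,1]$ depend only on $n,\Lambda,N$.
\end{proposition}

\begin{proof}
The proof has five steps and uses Lemmas \ref{remez}--\ref{flux} below. All constants depend only on $n,\Lambda,N$, and we may assume that $\Theta$ is large. By Lemma \ref{remez}, for $0\le s<t\le S\le T$ and $0\le r\le S$,
\begin{equation}\label{R}
 \psi_r\le\frac{C_0}S\,\Psi_S,\qquad\Psi_{s,t}\ge\frac1{C_0}\Big(\frac{t-s}S\Big)^{2n+1}\Psi_S .
\end{equation}

\medskip\noindent\emph{Step 1: Good times.}
The decreasing function $m$ need not be doubling, so we select scales by the usual rising sun argument. Put $x_i=\log_2m(2^{-i}T)-4Ni$, $M_i=\max_{j\ge i}x_j$ and $l=\lfloor\frac12\log_2\Theta\rfloor$. Call $S=2^{-i}T$ \emph{good} if $0\le i\le l$ and $x_i=M_i$. Good times satisfy $S\ge\tau\sqrt\Theta$.

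We have $M_i=M_{i+1}$ unless $x_i=M_i$, and in that case $M_i-M_{i+1}\le x_i-x_{i+1}\le4N$. By (a),
$$
 M_0-M_{l+1}\ge\log_2m(T)-\log_2m(0)+4N(l+1)\ge N\log_2\Theta .
$$
Hence there are at least $\frac14\log_2\Theta$ good times.

In Steps 1--4, $S$ is a fixed good time. By definition, $m(t)\le(2S/t)^{4N}m(S)$ for $0<t\le S$. By \eqref{R} we have $\Psi_{\lambda S/C_0}\le\lambda\Psi_S$ for $0<\lambda\le1$, and therefore
\begin{equation}\label{good1}
 (2\pi)^{-n}\int_\Omega e^{-2\lambda\Psi_S}\,d\xi\le C\lambda^{-4N}m(S),\qquad0<\lambda\le1 .
\end{equation}
With $D=4N(2n+1)$, the second inequality in \eqref{R} now gives
\begin{equation}\label{good2}
 m_{s,t}\le C\Big(\frac S{t-s}\Big)^Dm(S),\qquad0\le s<t\le S .
\end{equation}

\medskip\noindent\emph{Step 2: The upper bound.}
Call a probability density \emph{admissible} if it is bounded by $H=\Theta^{N+1}m(T)$. This property is preserved by $U_{s,t}$. We claim that for admissible $u$,
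\begin{equation}\label{upper}
 \|U_{s,t}u\|_2^2\le C\Big(\frac S{t-s}\Big)^Dm(S),\qquad0\le s<t\le S .
\end{equation}
Fix $s$ and put $X(t)=\big(\frac{t-s}S\big)^D\|U_{s,t}u\|_2^2/m(S)$. Since
$$
 \|U_{s,t}u\|_2^2\le H\le(S/\tau)^{2N+2}m(S)\le(S/\tau)^Dm(S),
$$
the function $X$ is bounded, and $X(t)\le2^D$ for $t-s\le2\tau$. If $t-s>2\tau$, we apply \eqref{smooth} on $[r,t]$ with $r=(s+t)/2$. By (b), its last term is at most $e^{-a\sqrt\Theta}H^{1+a/2}\le m(S)^{1+a/2}$. Using \eqref{good2} we get $X(t)^{1+a/2}\le CX(r)+1$. Thus $(\sup X)^{1+a/2}\le C(1+\sup X)$, and \eqref{upper} follows.

\medskip\noindent\emph{Step 3: The moment bound.}
Let $\sigma\in(0,\frac12]$; the constants of this step do not depend on $\sigma$. Put $\bar m=m_{\sigma S,S}\ge m(S)$, and define a symmetric probability measure by
$$
 \mu(d\xi)=(2\pi)^{-n}\,\bar m^{-1}e^{-2\Psi_{\sigma S,S}(\xi)}\,\I_\Omega(\xi)\,d\xi .
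$$
By \eqref{R}, $\Psi_{\sigma S,S}\ge c\Psi_S$, so $\Psi_Se^{-2\Psi_{\sigma S,S}}\le Ce^{-c\Psi_S}$. Hence \eqref{good1} gives $\int\Psi_S\,d\mu\le C$, and by \eqref{R},
\begin{equation}\label{psimu}
 \int\psi_r\,d\mu\le C/S,\qquad0\le r\le S .
\end{equation}
The distance from the typical position at time $t$ will be measured by
$$
 \omega_t(y)=\int\big(1-\cos(\scalp\xi y+\theta_t(\xi))\big)\,\mu(d\xi),\qquad\theta_t=\int_0^t\Im\Phi_r\,dr .
$$
From (c), \eqref{psimu} and $1/\Theta\le\tau/S$ we get
\begin{equation}\label{start}
 \int(f+g)\,\omega_0\le C\tau/S .
\end{equation}
We claim that for admissible $u$ and $0\le s<t\le S$,
\begin{equation}\label{moment}
 \int(U_{s,t}u)\,\omega_t\le\int u\,\omega_s+C_1\Big(\frac{t-s}S\Big)^{1/4}.
\end{equation}
Since $\theta_r$ is odd, $\chi_r:=1-\omega_r=\int e^{i\theta_r(\xi)}e_\xi\,\mu(d\xi)$. This is a $C^1$ curve in $H^2$. So \eqref{weak} shows for $u_r=U_{s,r}u$ that
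$$
 \frac d{dr}\scalp{u_r}{\chi_r}=\scalp{u_r}{(\partial_r+\cL_r)\chi_r}-\cK_r(u_r,\chi_r).
$$
Here $(\partial_r+\cL_r)\chi_r=-\int\psi_re^{i\theta_r}e_\xi\,d\mu$ is bounded by $C/S$. Let $\Gamma_r=\int(\nabla_z\chi_r)^2\,\bar\nu_r(dz)$. As $\int|e_\xi(z)-1|^2\,\bar\nu_r(dz)\le2\psi_r(\xi)$, Jensen's inequality and Plancherel's identity give, respectively,
$$
 \|\Gamma_r\|_\infty\le2\int\psi_r\,d\mu\le\frac CS,\qquad\|\Gamma_r\|_1\le\frac2{\bar m}\int\psi_r\,d\mu\le\frac C{S\,m(S)} .
$$
Lemma \ref{flux} with $q=1+1/(2D)$ and \eqref{upper} yield
$$
 \int_{s+h}^{s+2h}|\cK_r(u_r,\chi_r)|\,dr\le C\Big(\frac hS\Big)^{1/2}\Big(\frac{\|u_{s+h}\|_2^2}{m(S)}\Big)^{(q-1)/2}\le C\Big(\frac hS\Big)^{1/4}.
$$
Summing over $h=2^{-i}(t-s)$, $i\ge1$, proves \eqref{moment}.

\medskip\noindent\emph{Step 4: The overlap.}
Fix $\sigma$ with $C_1\sigma^{1/4}\le\frac1{20}$. We show that there is $\delta\in(0,\frac12]$ such that, for $s\le\sigma S/2$ and admissible $f_+,f_-$,
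\begin{equation}\label{over}
 \int f_\pm\,\omega_s\le\frac1{20}\quad\Longrightarrow\quad\int U_{s,S}f_+\wedge U_{s,S}f_-\ge\delta .
\end{equation}
Put $u_\pm=U_{s,\sigma S}f_\pm$. By \eqref{upper} and \eqref{moment}, $\|u_\pm\|_2^2\le C\bar m$ and $\int u_\pm\omega_{\sigma S}\le\frac1{10}$. The inequality $1-\cos(x-x')\le2(1-\cos x)+2(1-\cos x')$ gives
$$
 \int\hat u_+\overline{\hat u_-}\,d\mu=\iiint\cos\scalp\xi{y-y'}\,\mu(d\xi)\,u_+(y)u_-(y')\,dy\,dy'\ge\frac35 .
$$
Let $v_\pm$ be obtained from $u_\pm$ by running the evolution with $k=0$ from $\sigma S$ to $S$. Define real functions $h_\pm$ by $\hat h_\pm=\I_\Omega\hat v_\pm$. By Plancherel's identity, the Cauchy-Schwarz inequality and (b),
\begin{gather*}
 \int h_+h_-\ge\tfrac35\bar m,\qquad\|h_\pm\|_2^2\le\bar m,\qquad\|h_\pm\|_\infty\le\bar m^{1/2}\|u_\pm\|_2\le C\bar m,\\
 \|v_\pm-h_\pm\|_2\le e^{-\sqrt\Theta}\|u_\pm\|_2\le\tfrac1{10}\bar m^{1/2}.
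\end{gather*}
For $h=|h_+|\vee|h_-|$ we have pointwise
$$
 h\,(v_+\wedge v_-)\ge h_+h_--|v_+-h_+|\,|h_-|-|v_--h_-|\,|h_+| ,
$$
so $\int h\,(v_+\wedge v_-)\ge\frac25\bar m$. Moreover, $\|h\|_{2/(1-a)}\le\|h\|_\infty^a\|h\|_2^{1-a}\le C\bar m^{(1+a)/2}$. When we insert these bounds into \eqref{transfer}, the powers of $\bar m$ cancel, and we obtain \eqref{over}.

\medskip\noindent\emph{Step 5: Iteration.}
Let $K$ be a large integer with $2^{-K}\le\sigma/2$. Taking every $K$th good time, we find good times $S_1<\dots<S_J$ with
$$
 S_{j+1}\ge2^KS_j,\qquad\frac{\log_2\Theta}{4K}\le J\le\log_2\Theta .
$$
Put $S_0=0$, $w_j=U_{0,S_j}(f-g)$, $d_j=\frac12\|w_j\|_1$ and $\vartheta=1-\delta\ge\frac12$. The sequence $d_j$ decreases, and it is enough to show that $d_j\le\vartheta^j$ for $j\le J$.

This is clear for $j=0$. Suppose that it holds for all indices below $j$. We may assume that $d_{j-1}>\vartheta^j\ge1/\Theta$. Then, by (a), the normalized positive and negative parts $w_i^\pm/d_i$ are admissible for $i<j$. Let $\omega$ belong to the good time $S_j$, and put $b_i=\int|w_i|\,\omega_{S_i}$. Since $|w_{i+1}|\le U_{S_i,S_{i+1}}|w_i|$, the estimates \eqref{start} and \eqref{moment} give
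$$
 b_0\le C\Theta^{-1/2}2^{-K(j-1)},\qquad b_{i+1}\le b_i+2C_1\vartheta^i\,2^{-K(j-i-1)/4}\quad(i\le j-2).
$$
Hence
$$
 b_{j-1}\le\vartheta^j\Big(2C\Theta^{-1/2}+4C_1\sum_{p\ge1}2^{p-Kp/4}\Big)\le\frac{\vartheta^j}{20}\le\frac{d_{j-1}}{20},
$$
provided that $K$ and $\Theta$ are large. So \eqref{over} applies with $f_\pm=w_{j-1}^\pm/d_{j-1}$, $s=S_{j-1}$ and $S=S_j$. It gives $d_j\le(1-\delta)d_{j-1}\le\vartheta^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We may assume that $s=0$, that the ball is centred at $0$ and that $t$ is large. As we shall take $\gamma\le\frac18$, we may also assume that $r\le t^{1/8}$. We apply Proposition \ref{key} with
$$
 T=t,\qquad\tau=\Theta=\sqrt t,\qquad\Omega=\{|\xi|\le t^n\}.
$$
Note that $\|e^{sA}\|\le C(1+|s|)^{n-1}$ for all real $s$. Since $\Psi_1(j\xi)\le j^2\Psi_1(\xi)$ for integers $j$, condition \eqref{cramer} implies $\Psi_1(\xi)\ge c(1\wedge|\xi|^2)$.

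By \eqref{mom}, $\Re\Phi(\xi)\le C|\xi|^\varepsilon$ for $|\xi|\le1$. Thus $\Psi_t(\xi)\le1$ for $|\xi|\le t^{-n-1/\varepsilon}$, and $m(t)\ge ct^{-n(n+1/\varepsilon)}$. This gives (a) with some $N=N(n,\varepsilon)$.

If $\xi\notin\Omega$ and $0\le s\le t$, then $|e^{-sA^\top}\xi|\ge1$, and so $\Psi_{s,s+1}(\xi)=\Psi_1(e^{-sA^\top}\xi)\ge c$. Hence $\Psi_{s,s+\tau}(\xi)\ge c\lfloor\tau\rfloor\ge\sqrt\Theta$ for $s\le t-\tau$, which is (b).

Finally, Lemma \ref{remez} shows that $\Psi_1\le C_0\Psi_\tau/\tau$. Therefore
$$
 1-\Re\hat f(\xi)\le2r^2(1\wedge|\xi|^2)\le Ct^{1/4}\Psi_1(\xi)\le\Psi_\tau(\xi),
$$
and the same holds for $g$. This is (c), and \eqref{rate} follows with $\gamma=\frac{\gamma_0}2\wedge\frac18$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) By approximation in $L^1$, the left-hand side of \eqref{rate} tends to $0$ for any two probability densities $f,g$. If $h$ is bounded and space-time harmonic, then $\int(f-g)h_s=\int(fP^k_{s,t}-gP^k_{s,t})h_t\to0$ as $t\to\infty$. So each $h_s$ is a.e.\ constant, and the constants agree because $P^k_{s,t}1=1$.

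(b) Let $P_t(x,\cdot)$ be the transition function of \eqref{ou}. If $P_t(0,\cdot)$ is carried by a Lebesgue null set $E$, then $P_t(x,E)=0$ for a.e.\ $x$ by Fubini's theorem. Under the coupling property this cannot happen for all integers $t$. So some $P_t(0,\cdot)$, $t\ge1$, has an absolutely continuous component, and the Riemann-Lebesgue lemma gives $\liminf_{|\xi|\to\infty}\Psi_{-t,0}(\xi)>0$. Now \eqref{cramer} follows from Lemma \ref{remez}.

If $\nu$ is finite, the process with generator $L^k$ arises from \eqref{ou} by inserting jumps at a bounded rate, and $P^k_{s,s+t}(x,\cdot)\ge e^{-\Lambda\nu(\R^n)t}P_t(x,\cdot)$. Absolutely continuous laws stay absolutely continuous. Hence the mass of the singular part of $P^k_{s,s+jt}(x,\cdot)$ decays geometrically in $j$. The first sentence of the proof of (a) completes the argument.
\end{proof}

We now supply the three lemmas on which Proposition \ref{key} rests. The first one is where the linearity of the drift enters. It uses the Tur\'an-Nazarov inequality \cite{Naz}: there is an absolute constant $C$ such that for $p(r)=\sum_{j=0}^nc_je^{\lambda_jr}$ with complex $c_j,\lambda_j$, every bounded interval $J$ and every set $E\subset J$ of positive measure,
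$$
 \sup_J|p|\le e^{|J|\max_j|\Re\lambda_j|}\big(C|J|/|E|\big)^n\sup_E|p| .
$$

\begin{lemma}\label{remez}
Let $I\subset J$ be compact intervals, and let $|J|\,|\Re\lambda|\le\varkappa$ for all eigenvalues $\lambda$ of $A$. Then, with some $C_0=C_0(n,\varkappa)\ge1$,
$$
 \sup_{r\in J}\psi_r(\xi)\le C_0\Big(\frac{|J|}{|I|}\Big)^{2n}\frac1{|I|}\int_I\psi_r(\xi)\,dr,\qquad\xi\in\R^n .
$$
\end{lemma}

\begin{proof}
Let $p(r)=\scalp\xi{e^{-rA}z}$ and $c\in\R$. On at least half of $I$, the function $|p-c|^2$ is at most twice its mean over $I$. If $A$ is diagonalizable over $\mathbb C$, the Tur\'an-Nazarov inequality therefore gives
\begin{equation}\label{tn}
 \sup_J|p-c|^2\le C\Big(\frac{|J|}{|I|}\Big)^{2n}\frac1{|I|}\int_I|p-c|^2\,dr .
\end{equation}
By continuity this holds for all $A$. The Gaussian part of $\psi_r(\xi)$ is a sum of functions $p^2$, so it is covered by \eqref{tn}. The jump part is $\int(1-\cos p)\,\nu(dz)$, so it remains to prove the assertion for $1-\cos p$.

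Suppose that the oscillation of $p$ on $I$ is at most $2$. Choose $c\in2\pi\mathbb Z$ with $|p-c|\le\pi+1$ on $I$. Then $1-\cos p\ge c'|p-c|^2$ on $I$ with an absolute constant $c'>0$, while $1-\cos p\le|p-c|^2$ everywhere. So \eqref{tn} gives the claim.

Otherwise, cut $I$ into intervals on each of which the oscillation lies in $[1,2]$. On each of them $\sup(1-\cos p)\ge1-\cos\frac12$. The first case, with both $I$ and $J$ equal to such an interval, bounds the mean of $1-\cos p$ over it from below by a positive constant. The same bound then holds for the mean over $I$, and $1-\cos p\le2$ on $J$.
\end{proof}

For $\lambda\ge0$ let $R^\lambda_{s,t}$ be the Markov convolution operator given by
$$
 R^\lambda_{s,t}e_\xi=\exp\Big(-\int_s^t(\Phi_r+\lambda\psi_r)(\xi)\,dr\Big)e_\xi .
$$
The adjoint of $R^0_{s,t}$ is the evolution with $k=0$.

\begin{lemma}\label{comp}
Let $a=1/(\Lambda+2)$ and $s<t$. For all non-negative $f,g\in L^2$,
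\begin{align}
 \int(U_{s,t}f)^2g^a&\le\int f^2\,(R^\Lambda_{s,t}g)^a,\label{c1}\\
 \int f^a\,(R^0_{s,t}g)^2&\le\int(U_{s,t}f)^ag^2 .\label{c2}
\end{align}
Consequently, for every bounded probability density $u$ and every symmetric set $\Omega$,
\begin{equation}\label{smooth}
 \|U_{s,t}u\|_2^{2+a}\le m_{s,t}^{a/2}\,\|u\|_2^2+\|u\|_\infty^{1+a/2}\sup_{\xi\notin\Omega}e^{-a\Psi_{s,t}(\xi)} .
\end{equation}
Moreover, if $u_\pm\in L^2$ are probability densities, $v_\pm=(R^0_{s,t})^*u_\pm$ and $0\le h\in L^2\cap L^\infty$, then
\begin{equation}\label{transfer}
 \int h\,(v_+\wedge v_-)\le2\max_\pm\|u_\pm\|_2^{1-a}\,\|h\|_{2/(1-a)}\Big(\int U_{s,t}u_+\wedge U_{s,t}u_-\Big)^{a/2}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} For $p,p'\ge0$ and $h,h'>0$ put
\begin{align*}
 G&=(p-p')^2h'^a+p^2\big(h^a+ah^{a-1}(h'-h)-h'^a\big),\\
 E&=(p'-p)(p'h'^a-ph^a),\\
 F&=\tfrac a2(h'-h)(p'^2h'^{a-1}-p^2h^{a-1}).
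\end{align*}
We claim that
\begin{equation}\label{alg}
 G+k_1E-k_2F\ge0\qquad\text{for }0\le k_1\le k_2\le\Lambda .
\end{equation}
Both terms of $G$ are non-negative, the second one by concavity. If $G'$ denotes $G$ with primed and unprimed variables exchanged, then expanding gives $G+G'=2(E-F)$. Thus $E\ge F$, and it suffices to show that $\Lambda F\le G$.

Suppose that $x=h/h'<1$, and put $\theta=x^{1-a}$. From $p'^2\le p^2/\theta+(p-p')^2/(1-\theta)$ and $1-\theta\ge(1-a)(1-x)$ we get
$$
 F=\tfrac a2h'^a(1-x)\big(p'^2-p^2/\theta\big)\le\frac a{2(1-a)}\,(h\vee h')^a(p-p')^2 .
$$
As $F$ is symmetric, the last bound holds for all $h,h'$. If $h'^a\ge\frac12h^a$, it gives $\Lambda F\le h'^a(p-p')^2\le G$. If $h'^a<\frac12h^a$, then $F\le\frac a2p^2h^a$, whereas $G\ge(\frac12-a)p^2h^a=\frac{\Lambda a}2p^2h^a$. This proves \eqref{alg}.

\medskip\noindent\emph{Step 2.} Let $Z$ be a compound Poisson process, so that all generators are bounded operators. Let $k_1\le k_2$ be coefficients. Let $0\le p_r\in L^2\cap L^\infty$ solve the forward equation for $k_1$. Let $h_r$ solve the backward equation for $k_2$ and lie between two positive constants. Writing $p,h$ for the values at $y$ and $p',h'$ for the values at $y+z$, we have
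$$
 \frac d{dr}\int p_r^2h_r^a=\iint\big(2(p-p')p'h'^a-ap^2h^{a-1}(h'-h)-k_1E+k_2F\big)\,\nu_r(dz)\,dy .
$$
We add $p'^2h'^a-p^2h^a$, whose integral is zero. The integrand becomes $-(G+k_1E-k_2F)$, and so $\int p_r^2h_r^a$ decreases.

For bounded $f,g$, the choice $k_1=k$, $k_2=\Lambda$, $p_r=U_{s,r}f$ and $h_r=R^\Lambda_{r,t}g+\delta$ gives \eqref{c1} as $\delta\downarrow0$. Reversing time and reflecting $\nu_r$ exchanges forward and backward equations. So we may also take $k_1=0$, $k_2=k$, $p_r=R^0_{r,t}g$ and $h_r=U_{s,r}f+\delta$, with time running backwards. This gives \eqref{c2}.

For general $Z$ we use the approximation of Lemma \ref{exist}. Along a subsequence which converges a.e., Fatou's lemma applies to the left-hand sides and dominated convergence to the right-hand sides. Monotone convergence removes the boundedness of $f$ and $g$.

\medskip\noindent\emph{Step 3.} Take $f=u$ and $g=U_{s,t}u$ in \eqref{c1}. As $g$ is a probability density, Jensen's inequality gives $\int g^{2+a}\ge\|g\|_2^{2+2a}$. Split $R^\Lambda_{s,t}g=g_1+g_2$ according to the frequencies inside and outside $\Omega$. Then $\|g_1\|_\infty\le m_{s,t}^{1/2}\|g\|_2$ and $\|g_2\|_2\le\|g\|_2\sup_{\Omega^c}e^{-\Psi_{s,t}}$. By H\"older's inequality,
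$$
 \int u^2(R^\Lambda_{s,t}g)^a\le\|g_1\|_\infty^a\|u\|_2^2+\|g_2\|_2^a\,\|u\|_\infty^{1+a/2},
$$
and \eqref{smooth} follows.

Finally, let $W=\{U_{s,t}u_+\le U_{s,t}u_-\}$ and $g=h\I_W$. The Cauchy-Schwarz inequality, \eqref{c2} and H\"older's inequality show that
\begin{align*}
 \int_Whv_+=\int u_+R^0_{s,t}g&\le\Big(\int u_+^{2-a}\Big)^{1/2}\Big(\int_W(U_{s,t}u_+)^ah^2\Big)^{1/2}\\
 &\le\|u_+\|_2^{1-a}\,\|h\|_{2/(1-a)}\Big(\int_WU_{s,t}u_+\Big)^{a/2}.
\end{align*}
Adding the corresponding bound for $\int_{W^c}hv_-$ proves \eqref{transfer}.
\end{proof}

\begin{lemma}\label{flux}
Let $1<q\le2$, let $f$ be a bounded probability density, and put $u_r=U_{s,r}f$. Let $\phi_r\in H^2$ be such that $\Gamma_r=\int(\nabla_z\phi_r)^2\,\bar\nu_r(dz)$ satisfies $\|\Gamma_r\|_\infty\le M$ and $\|\Gamma_r\|_1\le MV$ for $s\le r\le t$. Then
$$
 \int_s^t|\cK_r(u_r,\phi_r)|\,dr\le\Lambda\Big(\frac{(t-s)M}{q-1}\Big)^{1/2}\big(V\|f\|_2^2\big)^{(q-1)/2}.
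$$
\end{lemma}

\begin{proof}
Write $u=u_r(y)$ and $u'=u_r(y+z)$. In the compound Poisson case, $\cK_r(u_r,u_r^{q-1})\ge0$ gives
$$
 \frac d{dr}\int u_r^q\le-\iint\big(u^q-u'^q-qu'^{q-1}(u-u')\big)\,\nu_r(dz)\,dy .
$$
By Taylor's formula and Jensen's inequality, with the convention $0/0=0$,
$$
 \int_s^t\!\!\iint\frac{(u-u')^2}{(u+u')^{2-q}}\,\nu_r(dz)\,dy\,dr\le\frac2{q-1}\int f^q\le\frac2{q-1}\|f\|_2^{2(q-1)} .
$$
This extends to general $Z$ by Lemma \ref{exist} and Fatou's lemma. On the other hand, H\"older's inequality and $\int u_r\le1$ give
\begin{align*}
 \iint(u+u')^{2-q}(\nabla_z\phi_r)^2\,\nu_r(dz)\,dy&\le2\int u_r^{2-q}\,\Gamma_r\\
 &\le2\Big(\int u_r\Gamma_r\Big)^{2-q}\|\Gamma_r\|_1^{q-1}\le2MV^{q-1}.
\end{align*}
Now apply the Cauchy-Schwarz inequality.
\end{proof}

We come to the estimate for small times.

\begin{proof}[Proof of Theorem \ref{th2}]
(i)$\Rightarrow$(ii). Let $s=0$, $M=(2n+2)/\alpha$ and $0<t\le t_0$, where $t_0=t_0(A,\Phi,\alpha)\le\frac12$ is small. For $0<\tau\le t^2$ put
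$$
 T=t,\qquad\Theta=t/\tau\in[\tau^{-1/2},\tau^{-1}],\qquad\Omega=\{|\xi|\le\tau^{-M}\},\qquad\varrho=\tau^{M+1}.
$$
Let $f_{x,\varrho}$ be the uniform density on the ball $B(x,\varrho)$. We apply Proposition \ref{key} to $f=f_{x,\varrho}$ and $g=f_{y,\varrho'}$, where $|x-y|\le\varrho$ and $\varrho/2\le\varrho'\le\varrho$. After a translation, $x=0$.

We have $m(t)\ge c>0$, while $m(0)$, $f$ and $g$ are at most $C\Theta^{2n(M+1)}$. Since $\Theta\ge1/t_0$, condition (a) holds with $N=2n(M+1)+1$. For $\xi\notin\Omega$ and $0\le s\le t-\tau$, Lemma \ref{remez} with $J=[0,1]$ and \eqref{power} give
$$
 \Psi_{s,s+\tau}(\xi)\ge c\tau^{2n+1}|\xi|^\alpha\ge c/\tau\ge\sqrt\Theta,
$$
which is (b). On $\Omega$, both $1-\Re\hat f$ and $1-\Re\hat g$ are at most $2\tau^2\le1/\Theta$, which is (c). With $\gamma=\gamma_0/(2M+2)$ we conclude that
$$
 \|U_{0,t}(f_{x,\varrho}-f_{y,\varrho'})\|_1\le C\varrho^\gamma\qquad\text{whenever }\varrho\le t^{2M+2}.
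$$
Summing over dyadic radii, we see that $U_{0,t}f_{x,\varrho}$ converges in $L^1$ to a probability density $p(x,\cdot)$ as $\varrho\to0$, and that
$$
 \|p(x,\cdot)-p(y,\cdot)\|_1\le C|x-y|^\gamma\qquad\text{for }|x-y|\le t^{2M+2}.
$$
By Lebesgue's differentiation theorem, $U_{0,t}^*h(x)=\int p(x,\cdot)\,h$ a.e.\ for each bounded $h$. So $p$ is a transition density. If $|x-y|>t^{2M+2}$, then $|x-y|^\gamma/t\ge1$. This proves \eqref{holder} for $t\le t_0$. For larger $t$ we compose with the contraction $U_{t_0,t}$.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). For large $|\xi|$ put $t=|\xi|^{-\gamma/2}$ and $\eta=e^{tA^\top}\xi$. Testing \eqref{holder} with $e_\xi$, at points with $x-y=\pi\eta/|\eta|^2$, gives $2e^{-\Psi_{-t,0}(\xi)}\le C|\xi|^{-\gamma/2}$. Hence, by Lemma \ref{remez}, $1\le\Psi_{-t,0}(\xi)\le C_0t\,\Psi(\xi)$. This is \eqref{power} with $\alpha=\gamma/2$.
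\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}\textup{(a)}]
\emph{Step 1.} Let the spectrum be imaginary and $t\ge1$. Let $\gamma_1$ and $\gamma_2$ be the exponents in \eqref{rate} and \eqref{holder}. Replacing $\delta_x,\delta_y$ by $f_{x,\varrho},f_{y,\varrho}$ with $\varrho\le1$, we bound the total variation distance by
$$
 C\varrho^{\gamma_2}+C\varrho^{-n}(1+|x-y|)\,t^{-\gamma_1}.
$$
The choice $\varrho^{-n}=t^{\gamma_1/2}$ proves the first assertion.

\medskip\noindent\emph{Step 2.} From now on all eigenvalues have negative real part. We first show that the density $p(x,\cdot)$ of $P^k_{s,s+1}(x,\cdot)$ satisfies
\begin{equation}\label{unit}
 \|p(x,\cdot)\|_2\le C,\qquad\int|y-e^Ax|^{\varepsilon/8}\,p(x,y)\,dy\le C,
\end{equation}
uniformly in $s,x,k$. We may take $s=0$ and $x=0$. Let $u_t=U_{0,t}f_{0,\varrho}$ with $\varrho\le1$. For $\Omega=\R^n$, Lemma \ref{remez} and \eqref{power} give $m_{r,t}\le C(t-r)^{-D}$ for $0\le r<t\le1$, where $D=n(2n+1)/\alpha$. By \eqref{smooth} on $[t/2,t]$, the finite number $X=\sup_{t\le1}t^D\|u_t\|_2^2$ satisfies $X^{1+a/2}\le CX$. Hence $\|u_t\|_2^2\le Ct^{-D}$.

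Let $\zeta$ be smooth with $\I_{B(0,1)}\le\zeta\le\I_{B(0,2)}$, and let $\phi=\zeta(\cdot/\ell)$ with $\ell\ge1$. By \eqref{mom}, $|\cL_r\phi|\le C\ell^{-\varepsilon}$ for $r\le1$, and Lemma \ref{flux} applies with $M=C\ell^{-\varepsilon}$ and $V=\ell^n$. With $q-1=\frac1{2D}\wedge\frac\varepsilon{2n}$ it gives $\int_h^{2h}|\cK_r(u_r,\phi)|\,dr\le Ch^{1/4}\ell^{-\varepsilon/4}$. Summing over dyadic $h$ and using \eqref{weak}, we get $\int_{|y|>2\ell}u_1\le C\ell^{-\varepsilon/4}$. Letting $\varrho\to0$ proves \eqref{unit}.

\medskip\noindent\emph{Step 3.} Choose a norm $|\cdot|_*$ in which $e^A$ is a strict contraction, and put $W=|\cdot|_*^{\varepsilon/8}$. By \eqref{unit} there are $\lambda<1$ and $C'>0$ such that $P^k_{s,s+l}W\le\lambda W+C'$ for all integers $l\ge1$.

Let $W(x)+W(y)\le4C'/(1-\lambda)$, and put $u_+=p(x,\cdot)$, $u_-=p(y,\cdot)$. These densities are uniformly tight and bounded in $L^2$. For the process \eqref{ou}, synchronous coupling up to time $l-1$ and \eqref{holder} give
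$$
 \|P_l(x',\cdot)-P_l(y',\cdot)\|_{\var}\le C|e^{(l-1)A}(x'-y')|^{\gamma_2}.
$$
So there are a fixed $l$ and a fixed ball $B$ such that $v_\pm=(R^0_{0,l})^*u_\pm$ satisfy $\int_Bv_+\wedge v_-\ge\frac14$. We shift the time $s+1$ to $0$ and use \eqref{transfer} with $h=\I_B$. It shows that $P^k_{s,s+l+1}(x,\cdot)$ and $P^k_{s,s+l+1}(y,\cdot)$ have common mass at least some fixed $\delta>0$.

We finish with the proof of Harris' theorem from \cite{HM}. Put $\theta=\delta/(2C')$ and $d(x,y)=\I_{\{x\ne y\}}(2+\theta W(x)+\theta W(y))$. Under a maximal coupling of the two laws above, the expectation of $d$ is at most
$$
 2-\delta+\theta\lambda(W(x)+W(y))\qquad\text{if }W(x)+W(y)\le4C'/(1-\lambda),
$$
and at most $2+\theta\frac{1+\lambda}2(W(x)+W(y))$ otherwise. In both cases it is at most $\vartheta\,d(x,y)$ with a fixed $\vartheta<1$. Iteration gives the bound $C(1+|x|+|y|)e^{-\gamma t}$. By a translation in the moving coordinates we may take $y=0$, and the proof is complete.
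\end{proof}

\section{Appendix}

\subsection{Construction of the Evolution}\label{app1}

Put $\cE_t(u)=(2\pi)^{-n}\int\psi_t|\hat u|^2\,d\xi$, so that $0\le\cK_t(u,u)\le\Lambda\cE_t(u)$. A \emph{solution} is a weakly continuous map $u:[s,\infty)\to L^2$ for which $\cE_t(u_t)$ is locally integrable and \eqref{weak} holds. For kinetic equations of stable type, an $L^2$ theory of this kind is developed in \cite{AIN}.

\begin{lemma}\label{exist}
For every $f\in L^2$ there is a unique solution $u_t=U_{s,t}f$. The operators $U_{s,t}$ are positive, contract all $L^p$-norms, preserve integrals and satisfy $U_{r,t}U_{s,r}=U_{s,t}$. Moreover, there are compound Poisson symbols $\Phi^j\to\Phi$ with L\'evy measures $\nu^j\ge\I_{\{|z|>1/j\}}\nu$, and coefficients $k^j$, whose evolutions satisfy $U^j_{s,t}f\to U_{s,t}f$ in $L^2$ for all $t\ge s$.
\end{lemma}

\begin{proof}
Let $\Pi_\ell$ be the projection onto the frequencies $|\xi|\le\ell$. If $u$ is a solution, then $\Pi_\ell u$ is absolutely continuous in $L^2$, and
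$$
 \frac d{dt}\|\Pi_\ell u_t\|_2^2=-2\cE_t(\Pi_\ell u_t)-2\cK_t(u_t,\Pi_\ell u_t).
$$
Letting $\ell\to\infty$ we obtain
\begin{equation}\label{energy}
 \|u_t\|_2^2+2\int_s^t\big(\cE_r(u_r)+\cK_r(u_r,u_r)\big)\,dr=\|f\|_2^2 .
\end{equation}
This proves uniqueness, and with it the evolution property.

Write $\Phi=\Phi_j'+\Phi_j''$, where $\Phi_j'(\xi)=\int_{|z|>1/j}(1-e_\xi(z))\,\nu(dz)$, and put
$$
 \Phi^j=\Phi_j'+\ell_j\big(1-e^{-\Phi_j''/\ell_j}\big),
$$
with $\ell_j$ so large that $|\Phi^j-\Phi|\le1/j$ for $|\xi|\le j$. This is a compound Poisson symbol. Since $|\Phi^j|^{1/2}$ is subadditive, $|\Phi^j(\xi)|\le C(1+|\xi|^2)$ uniformly in $j$. Let $k^j(t,x,x+z)$ be $k(t,x,x+z)$ times an even version of the density of $\I_{\{|z|>1/j\}}\bar\nu$ with respect to $\bar\nu^j$. Then $\cK^j_r$ is $\cK_r$ restricted to $|e^{rA}z|>1/j$.

For these data, \eqref{weak} is the forward equation of a jump process with bounded rates which preserves Lebesgue measure. So $U^j_{s,t}$ is positive and contracts all $L^p$-norms. By \eqref{weak} and \eqref{energy}, a subsequence of $u^j_t=U^j_{s,t}f$ converges weakly, for every $t$, to a weakly continuous $u_t$. On bounded time intervals, the functions
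$$
 (\psi_r^j)^{1/2}\hat u^j_r\in L^2(d\xi\,dr)\quad\text{and}\quad\I_{\{|e^{rA}z|>1/j\}}\nabla_zu^j_r\in L^2(k_r\,\nu_r(dz)\,dy\,dr)
$$
are bounded in norm, and they converge weakly to $\psi_r^{1/2}\hat u_r$ and $\nabla_zu_r$. Hence $u$ is a solution, and the whole sequence converges. Each term on the left of \eqref{energy} is lower semicontinuous under this convergence, and the sum is constant. Therefore $\|u^j_t\|_2\to\|u_t\|_2$, and the convergence is strong. Positivity and contractivity pass to the limit.

It remains to show that $\int u_t=1$ for a bounded probability density $f$. Take $\phi=\zeta(\cdot/\ell)$ in \eqref{weak}, with a smooth cut-off function $\zeta$, and let $\ell\to\infty$. Then $\|\cL_r\phi\|_\infty\to0$. The jumps with $|z|>1$ contribute at most $\Lambda\int_{|z|>1}\|\nabla_z\phi\|_\infty\,\nu_r(dz)\to0$ to $\cK_r(u_r,\phi)$. The proof of Lemma \ref{flux} uses only $\int u_r\le1$, and it remains valid if $z$ is restricted to $|z|\le1$ throughout. With $M=C\ell^{-2}$, $V=\ell^n$ and $q=1+1/n$, it bounds the contribution of these jumps by $C\ell^{-1/2}$.
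\end{proof}

If $\nu$ is finite, one can insert the additional jumps into the paths of \eqref{ou}. Duhamel's formula shows that the resulting process preserves absolute continuity and that its densities solve \eqref{weak}. By uniqueness, its transition operators are the $P^k_{s,t}$.

\subsection{Proofs of Proposition \ref{heavy} and Theorem \ref{th3}(b)}\label{app2}

Both counterexamples are obtained by gluing two processes which end up in disjoint sets.

\begin{lemma}\label{glue}
Let $\nu$ be finite, and let $W^+,W^-\subset[0,\infty)\times\R^n$ be disjoint Borel sets. Let $X^\pm$ be processes with coefficients $k^\pm$. Assume that, almost surely, $(t,X^\pm_t)$ and $(t,X^\pm_{t-})$ lie in $W^\pm$ for all large $t$, and that the singular part of the law of $X^\pm_t$ has mass tending to $0$. Then there is a coefficient $k\le k^+\vee k^-$ with a bounded space-time harmonic function $h$ which is not a.e.\ constant. If $W^\pm$ and $k^\pm$ do not depend on time, neither do $k$ and $h$.
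\end{lemma}

\begin{proof}
Put $k(t,x,y)=k^\pm(t,x,y)$ if both $(t,x)$ and $(t,y)$ lie in $W^\pm$, and $k=0$ otherwise. Let $h_s(x)$ be the probability that the process with coefficient $k$, started at $(s,x)$, eventually stays in $W^+$. By the Markov property, $h$ is space-time harmonic.

Let $q^\pm_s(x)$ be the probability that the process with coefficient $k^\pm$, started at $(s,x)$, stays in $W^\pm$ forever, together with its left limits. We construct all three processes from the same $Z$, and obtain their additional jumps by thinning the same Poisson random measure. On the event defining $q^\pm_s(x)$, the processes with coefficients $k$ and $k^\pm$ then coincide. Hence $q_s^+\le h_s\le1-q_s^-$. Since $\Ee q_s^\pm(X_s^\pm)\to1$, both $\{h_s>\frac34\}$ and $\{h_s<\frac14\}$ have positive Lebesgue measure for large $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{heavy}]
We construct a real L\'evy process $Y$ whose position reveals the time up to a bounded factor. Split $\{1,2,\dots\}$ into consecutive blocks $I_1,I_2,\dots$ of sizes $|I_j|=\lceil\log^2(j+2)\rceil$, and put $z_i=4^i(i!)^2$ for $i\ge0$. The process $Y$ starts at $0$. Jumps of type $0$ occur at rate $1$ and are uniform on $[-1,1]$. Jumps of type $i\in I_j$ occur at rate $2^{-j}$ and equal $\pm z_i$ with a fair sign. The total rate is finite. As $\log z_i\le Cj\log^3(j+2)$ for $i\in I_j$, the stated moments are finite.

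Let $i\in I_j$. The total length of the jumps of types less than $i$ up to time $2^j$ has expectation at most
$$
 \sum_{p=1}^i2^pz_{i-p}\le4z_{i-1}=z_i/i^2 .
$$
By the Borel-Cantelli lemma, this length is almost surely less than $z_i/2$ for all large $i$. For such $i$ and $t\le2^j$, the distance from $Y_t$ to $z_{i+1}\mathbb Z$ is less than $z_i/2$ if type $i$ has not yet occurred. It is greater than $z_i/2$ if type $i$ has occurred exactly once.

Let $J(y)$ be the largest $j$ such that $\operatorname{dist}(y,z_{i+1}\mathbb Z)>z_i/2$ for at least a tenth of the $i\in I_j$, and let $J(y)=0$ if there is no such $j$. With probability $1/(2e)>\frac1{10}$, a type $i\in I_j$ occurs exactly once in $[0,2^{j-1}]$ and not at all in $(2^{j-1},2^j]$. With probability at most $\frac1{16}$, it occurs in $[0,2^{j-4}]$. The types are independent, and $\sum_je^{-c|I_j|}<\infty$ for all $c>0$. So Hoeffding's inequality and the Borel-Cantelli lemma show that, almost surely for all large $l$,
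$$
 l\le J(Y_t)\le l+3\qquad\text{whenever }2^{l-1}\le t\le2^l .
$$

Let $Z=(Y,Y')$, where $Y'$ is an independent copy of $Y$. Because of the uniform jumps, each coordinate has the coupling property by \cite[Theorem 1.1]{SW}, and hence so has $Z$. The coefficients $k^+(x,y)=15\,\I_{\{x_2=y_2\}}$ and $k^-(x,y)=15\,\I_{\{x_1=y_1\}}$ give the processes $(Y_{16t},Y'_t)$ and $(Y_t,Y'_{16t})$. Their laws have singular mass at most $2e^{-t}$. Lemma \ref{glue} applies with $W^\pm=\{\pm(J(x_1)-J(x_2))>0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}\textup{(b)}]
If some eigenvalue has positive real part, let $Z$ be a standard Brownian motion and $k=0$. Then there is a non-constant bounded harmonic function by \cite{PZ}.

Otherwise $\R^n=E_0\oplus E_1$ with non-trivial invariant subspaces, where $A$ has imaginary spectrum on $E_0$ and spectrum in $\{\Re\lambda<0\}$ on $E_1$. Write $x=(y,v)$ accordingly. Taking the real part of a left eigenvector, we find a linear form $\ell\ne0$ on $E_0$ such that $\ell_t=\ell\circ e^{-tA}$ is periodic or constant in $t$. It can be chosen constant if $0$ is an eigenvalue.

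Let $\zeta_0,\zeta_1$ be independent and uniform on the Euclidean unit balls of $E_0,E_1$, and let $\nu$ be the law of $(\zeta_0,\zeta_1)$. Let $Z$ be the sum of a standard Brownian motion and an independent compound Poisson process with L\'evy measure $\nu$. Then \eqref{mom} and \eqref{power} hold. Define symmetric coefficients by
$$
 k^\pm\big(t,(y,v),(y',v')\big)=\I_{\{\pm\ell_t(y'-y)\,(|v'|-|v|)>0\}},
$$
and let $X^\pm=(Y,V)$ be the corresponding process.

Since $\zeta_0$ is symmetric, the additional jumps of $V$ occur at rate $\frac12$ and have the law of $\zeta_1$, whatever the current state is. So $V$ is itself an Ornstein-Uhlenbeck process with stable drift. We start it from its invariant law, which has full support; it is then stationary and ergodic. Compensating the additional jumps gives
$$
 \ell_t(Y_t)=\ell(Y_0)+M_t\pm\frac12\int_0^t\Ee|\ell_r(\zeta_0)|\;b(V_r)\,dr,\qquad b(v)=\Ee\operatorname{sgn}\big(|v+\zeta_1|-|v|\big).
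$$
Here $M$ is a martingale with $\langle M\rangle_t\le Ct$, so $M_t/t\to0$ almost surely. For $z\ne0$, at least one of $|v+z|$ and $|v-z|$ exceeds $|v|$; hence $b\ge0$. Also, $b$ is continuous with $b(0)=1$, and $\inf_r\Ee|\ell_r(\zeta_0)|>0$. By the ergodic theorem, $\ell_t(Y_t)\to\pm\infty$ almost surely. The law of $X^\pm_t$ is absolutely continuous for $t>0$, because of the Brownian part. So Lemma \ref{glue} applies with $W^\pm=\{\pm\ell_t(y)>0\}$.
\end{proof}

\end{document}
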